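\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[comma]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\prob}{\mathbf P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\vr}{\varphi}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\De}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Lb}{\overline\Lambda}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{The scaling limit of the membrane model with non-convex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the clamped membrane model on $\Z^d$, $d\ge2$, with Hamiltonian $\sum_xV(\Delta\vr_x)$ and a potential $V$ that need not be convex. We prove convergence to the continuum membrane model in every dimension for two classes of even potentials. The first consists of monotone potentials, for which a second moment suffices. The second contains potentials with arbitrarily many deep wells. In $d=2$ we allow wells of any shape, and show that every limit point is the continuum membrane plus an independent biharmonic function. In contrast with $d=1$, the invariance principle can fail for centred potentials that are not even. The proofs combine finite-difference estimates with an approximate integration by parts.
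\end{abstract}
\maketitle

\section{Introduction}
The membrane model is a random interface whose energy depends on the heights through their discrete mean curvature. Given a finite set $\Lambda\subset\Z^d$ and a potential $V:\R\to\R\cup\{+\infty\}$, it is the field $\vr=(\vr_x)_{x\in\Z^d}$ with law
\begin{equation}\label{eq:Gibbs}
\prob_\Lambda(\mathrm d\vr)\propto\exp\Big(-\sum_{x\in\Lb}V(\Delta\vr_x)\Big)\prod_{x\in\Lambda}\mathrm d\vr_x\prod_{x\notin\Lambda}\delta_0(\mathrm d\vr_x).
\end{equation}
Here $\Delta\vr_x=\sum_{y\sim x}(\vr_y-\vr_x)$, and $\Lb=\Lambda\cup\partial\Lambda$, where $\partial\Lambda$ is the outer vertex boundary. The terms indexed by $\partial\Lambda$ penalise the slope at the boundary, so the membrane is clamped. In physics, energies of this kind describe the bending of membranes without tension \citep{Lip}.

Most of the mathematical literature concerns quadratic $V$, starting with \citet{Sak} and \citet{Kurt}. In that case \citet{CDH19} showed that the scaling limit in $d\ge2$ is the continuum membrane model, the Gaussian field whose covariance is the Green's function of the clamped plate. In $d=1$ the limit is known to be universal. \citet{CD} need only that $\e^{-V}$ is a bounded continuous density, positive at the origin, with mean zero and finite variance. In $d\ge2$ the closest result is due to \citet{Thoma}. He obtains the Gaussian limit in a cube, with quantitative bounds, when $V$ is even and uniformly convex with bounded second and third derivatives.

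This leaves open whether the one-dimensional invariance principle has a counterpart in higher dimensions, and in particular whether convexity is needed. For gradient interfaces the same question has a long history. The convex case goes back to \citet{NS}. Without convexity there can be phase transitions \citep{BK}, and Gaussian limits are known for particular classes of potentials; see \citet{BS} and \citet{BCS}. For membranes, integer-valued heights were studied recently by \citet{CDH26}. We know of no scaling limit for \eqref{eq:Gibbs} with a non-convex potential in $d\ge2$.

In this article we prove the invariance principle in all dimensions for two classes of non-convex potentials, neither of which is perturbative. In $d=2$ we treat potentials of quadratic growth with any number and shape of wells, and find that only the slope at the boundary can be non-universal. We also show that this does happen: for some smooth, convex, centred potentials the membrane has mean height proportional to the size of the domain.

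We build on the approach of \citet{CDH18} to the $(\nabla+\Delta)$-model, which goes back to \citet{Thomee}. Having no random walk representation, they insert the continuum solution into the discrete boundary value problem and estimate the defect, whose main part comes from a thin boundary layer. We use this idea twice: for the lattice bilaplacian, and for an equation on configuration space that replaces the Green's function when $V$ is not quadratic.

\section{Main results}
\subsection{The rescaled field}
Let $d\ge2$, let $D\subset\R^d$ be a bounded Lipschitz domain, and take $\Lambda=ND\cap\Z^d$ in \eqref{eq:Gibbs}. We define a random distribution on $\R^d$ by
\[
(\Psi_N,f):=N^{-\frac{d+4}2}\sum_{x\in\Lambda}\vr_xf(x/N).
\]
For $d=2,3$ we also let $\psi_N$ be the multilinear interpolation of the values $\psi_N(x/N)=N^{(d-4)/2}\vr_x$.

Let $\Delta_c$ be the continuum Laplacian, and let $u_f\in H_0^2(D)$ be the weak solution of $\Delta_c^2u_f=f$ in $D$. The continuum membrane model $\Psi_D$ is the centred Gaussian field with
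\[
\E[(\Psi_D,f)^2]=\int_Dfu_f=\|\Delta_cu_f\|_{L^2}^2 .
\]

\subsection{The potentials}
We always assume that $\rho:=\e^{-V}$ is a probability density with mean zero and finite variance $\sigma^2$. We consider three further conditions.
\begin{enumerate}[leftmargin=2.6em]
\item[(M)] $\rho$ is even and H\"older continuous at the origin, and for some $c_0>0$ the function $(1+t^2)^{c_0}\rho(t)$ is non-increasing on $[0,\infty)$.
\item[(B)] $V\in C^2(\R)$, $V''$ is bounded, and $V$ is the sum of a uniformly convex function and a bounded function.
\item[(F)] (B) holds, $\widehat\rho(s):=\int\e^{\ii st}\rho(t)\De t$ is positive, and $\log\widehat\rho(s)+As^2/2$ is convex for some $A$.
\end{enumerate}

Condition (M) allows $V$ to jump and to take the value $+\infty$. It holds for every even uniformly convex potential, for $|t|^p$ with $0<p\le2$, for $\beta\log(1+t^2)$ with $\beta>3/2$, and for the two-Gaussian mixtures of \citet{BK}. A condition of this type was used by \citet{Sel} to prove localisation of gradient fields.

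Condition (B) requires no symmetry and does not restrict the shape of $V$ on a compact set. It includes the double wells $t^2/2-\log\cosh(\beta t)$.

Condition (F) holds for $\kappa t^2-\beta\cos t$ with any $\kappa,\beta>0$. Indeed $\e^{\beta\cos t}$ has positive Fourier coefficients, so $\e^{s^2/4\kappa}\widehat\rho(s)$ is a Laplace transform and hence log-convex. All examples are understood up to an additive constant.

\subsection{Main results}
\begin{theorem}[Scaling limit in $d\ge2$]\label{thm:main}
Assume \textup{(M)} or \textup{(F)}. Then $\Psi_N$ converges in law to $\sigma\Psi_D$ in $H^{-s}(\R^d)$ for every $s>d/2$.

If $d\in\{2,3\}$, \textup{(M)} holds and $\int|t|^p\rho(t)\De t<\infty$ for some $p>2d/(4-d)$, then $\psi_N$ converges in law to $\sigma\Psi_D$ in $C(\overline D)$.
\end{theorem}

The second statement implies the convergence of the rescaled maximum.

\begin{theorem}[Arbitrary wells in $d=2$]\label{thm:two}
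Let $d=2$, let $\partial D$ be smooth and assume \textup{(B)}. Then $(\Psi_N)$ is tight in $H^{-s}(\R^2)$ for $s>4$. Every limit point has the form $\sigma\Psi_D+B$, where $B$ is independent of $\Psi_D$ and
\begin{equation}\label{eq:B}
(B,\Delta_c^2u)=0\quad\text{a.s.}
\end{equation}
for every $u\in C^\infty(\R^2)$ that vanishes on $\partial D$ together with its first and second derivatives.
\end{theorem}

By Green's formula, \eqref{eq:B} is the weak form of the conditions $\Delta_c^2B=0$ in $D$ and $B=0$ on $\partial D$. It leaves the normal derivative of $B$ free. The next result shows that $B$ need not vanish.

\begin{theorem}[Potentials that are not even]\label{thm:skew}
Let $d\ge2$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If \textup{(B)} holds and $\inf V''>0$, then $\Psi_N-\E\Psi_N$ converges in law to $\sigma\Psi_D$ in $H^{-s}(\R^d)$ for $s>d/2$.
\item Suppose that $\partial D$ is smooth and that $D$ coincides with $\{x_d>0\}$ near the origin. There are a smooth $V$ as in \textup{(i)} and $f\in C_c^\infty(D)$ such that
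\[
\liminf_{N\to\infty}N^{1-d/2}\,|\E(\Psi_N,f)|>0 .
\]
For this potential $B\neq0$ when $d=2$, and $(\Psi_N)$ is not tight when $d\ge3$.
\end{enumerate}
\end{theorem}

\subsection{Idea of the proofs}
As in \citet{Thoma}, we work with $\eta=\Delta\vr$. This is an i.i.d.\ field conditioned to lie in a subspace $\cE$ of codimension $O(N^{d-1})$, namely the orthogonal complement of the discrete harmonic functions. To find the law of $\la\eta,g\ra$ we look for a vector field $X$ with values in $\cE$ such that
\begin{equation}\label{eq:idea}
\la V'(\eta),X\ra-\dv X=\la\eta,g\ra .
\end{equation}
The requirement $X\in\cE$ plays the role of the boundary condition. For quadratic $V$ a constant $X$ will do, and finding it amounts to solving the discrete plate equation.

Without the boundary condition, \eqref{eq:idea} is solved by $X_x=\tau(\eta_x)g_x$, where $\tau$ is the kernel of \citet{Stein}. Harmonic functions have the mean value property, so they see only macroscopic averages of this field. These averages are controlled by a law of large numbers, which survives a conditioning of surface order. A finite number of corrections then reduces the defect to any negative power of $N$. This gives a Gaussian integration by parts formula in the bulk, and it uses no convexity.

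The boundary layer requires a stability estimate. Under (M) or (F) we prove $\E\la\eta,g\ra^2\le C|g|^2$, which makes the layer negligible. Under (B) our estimate loses a factor $N^{(d-1)/2}$. In $d=2$ this loss is exactly compensated by the finite-difference error $N^{-1/2}$, the rate that also appears in \citet{CDH18}. Theorem~\ref{thm:skew} shows that the resulting bound has the right order in every dimension.

\subsection{Outlook and open problems}
\begin{enumerate}[leftmargin=*]
\item For an even double well we do not decide whether $B=0$. The variables $(\eta_z)_{z\in\partial\Lambda}$ might order in one of the wells, which would be a surface phase transition.
\item Potentials with a degenerate minimum, such as $t^4$, are not covered. Neither are general potentials satisfying (B) in $d\ge3$.
\item It would be interesting to identify the boundary slope in Theorem~\ref{thm:skew}, and to obtain rates in Theorem~\ref{thm:main}.
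\end{enumerate}

\paragraph{\em Structure of the article}
Section~\ref{sec:apriori} collects the a priori estimates, and Section~\ref{sec:bulk} proves the integration by parts formula. The theorems are proved in Section~\ref{sec:proofs}. Section~\ref{sec:fd} contains the deterministic finite-difference estimates.

\paragraph{\em Notation}
We write $\la\cdot,\cdot\ra$ and $|\cdot|$ for the Euclidean product and norm, and $\|\cdot\|_\infty$ for the maximum norm. Products and functions of vectors are taken coordinatewise. Positive constants $c,C$ do not depend on $N$, which is always assumed large.

\section{A priori estimates}\label{sec:apriori}
\subsection{Setup}
Let
\[
\cE:=\{\Delta\vr:\ \vr=0\text{ off }\Lambda\}\subset\R^{\Lb},\qquad \cH:=\cE^\perp=\{h\in\R^{\Lb}:\ \Delta h=0\text{ on }\Lambda\},
\]
and let $P$ and $Q$ be the orthogonal projections onto $\cE$ and $\cH$. We have $m:=\dim\cH=|\partial\Lambda|\le CN^{d-1}$. The field $\eta=\Delta\vr$ has density $Z^{-1}\prod_x\rho(\eta_x)$ with respect to Lebesgue measure on $\cE$, and each coordinate $\eta_x$ is a non-zero linear form on $\cE$. We denote by $\zeta=(\zeta_x)_{x\in\Lb}$ an i.i.d.\ field with marginal $\rho$. The Poincar\'e inequality $|\vr|^2\le CN^2\la\vr,-\Delta\vr\ra$ gives
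\begin{equation}\label{eq:poinc}
|\vr|\le CN^2|\mathbf 1_\Lambda\Delta\vr|\qquad\text{if $\vr=0$ off $\Lambda$}.
\end{equation}

Call a non-negative function \emph{bell-shaped} if it is even and non-increasing on $[0,\infty)$. Such a function is a mixture of indicators of symmetric intervals. Brunn's theorem on parallel sections of a convex set therefore gives the following fact.
\begin{enumerate}[leftmargin=2.6em]
\item[(S)] If the $f_x$ are bell-shaped and $\mathcal F$ is a subspace, then $y\mapsto\int_{\mathcal F+y}\prod_xf_x(\eta_x)\De\eta$ is even and non-increasing along rays from the origin.
\end{enumerate}

We next write $\rho$ as a mixture $\int\rho_a\,\pi(\mathrm da)$ of densities
\[
\rho_a(t)=z(a)^{-1}\e^{-W(t)}\mathbf 1_{\{|t|<a\}} .
\]
Under (B) the mixture is trivial, with $W=V$ and $a=\infty$. Under (M) we may assume $c_0\le1/4$, and we take $W(t)=c_0\log(1+t^2)$. Then $\e^W\rho$ decreases to zero, so $\e^{W(t)}\rho(t)=\nu((|t|,\infty))$ almost everywhere for a finite measure $\nu$ on $(0,\infty)$. We set $\pi(\mathrm da)=z(a)\nu(\mathrm da)$.

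In both cases we attach \emph{labels} $a_x$ to the sites, giving $(a,\eta)$ the joint law
\[
Z^{-1}\prod_{x\in\Lb}\pi(\mathrm da_x)\rho_{a_x}(\eta_x)\De\eta .
\]
Extensions of this kind were used for gradient fields by \citet{BK} and \citet{Sel}.

The Stein kernel of $\rho_a$ is $\tau_a(t):=\e^{W(t)}\int_t^as\,\e^{-W(s)}\De s$. It satisfies
\begin{equation}\label{eq:stein}
W'\tau_a-\tau_a'=t,\qquad\int\tau_a\rho_a=\int t^2\rho_a,\qquad\tau_a(\pm a)=0\ \text{ if }a<\infty .
\end{equation}
Under (B) we write $\tau=\tau_\infty$. In that case $\tau$, $\tau'$ and $\tau''$ are bounded. Indeed $ct\le V'(t)\le Ct$ for large $t$, and an integration by parts gives $\tau(t)=t/V'(t)+O(t^{-2})$. Hence $\tau'=O(1/t)$, and $\tau''=V''\tau+V'\tau'-1$ is bounded. The same argument applies at $-\infty$ because $\rho$ is centred.

\subsection{A law of large numbers}
\begin{lemma}\label{lem:Z}
Under \textup{(M)} or \textup{(B)} one has $Z\ge\e^{-Cm}$.
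\end{lemma}
\begin{proof}
Let $\mathsf h$ denote differential entropy. The vector $Q\zeta$ has covariance $\sigma^2I$ on $\cH$, so $\mathsf h(Q\zeta)\le\frac m2\log(2\pi\e\sigma^2)$. Under (M), the density of $Q\zeta$ is maximal at the origin by (S), and its value there is $Z$. Thus $-\log Z\le\mathsf h(Q\zeta)$.

Under (B) put $\mathcal V(\eta)=\sum_xV(\eta_x)$. We have $\E\mathcal V(\zeta)=\mathsf h(\zeta)\le\mathsf h(P\zeta)+\mathsf h(Q\zeta)$. The Gibbs variational principle then gives
\[
-\log Z\le\E\mathcal V(P\zeta)-\mathsf h(P\zeta)\le\E[\mathcal V(\zeta-Q\zeta)-\mathcal V(\zeta)]+\mathsf h(Q\zeta).
\]
Since $\E\la V'(\zeta),Q\zeta\ra=m$, Taylor's formula bounds the last expectation by $\frac12\|V''\|_\infty\sigma^2m$.
\end{proof}

\begin{lemma}\label{lem:LLN}
Assume \textup{(M)} or \textup{(B)}. Let $\theta(a,t)$ be bounded and centred under $\pi(\mathrm da)\rho_a(t)\De t$, and let $C_1>0$. Uniformly over deterministic weights with $|w_x|\le C_1N^{-d}$,
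\[
\prob\Big(\Big|\sum_{x\in\Lambda}w_x\theta(a_x,\eta_x)\Big|>N^{-1/4}\Big)\le\exp(-cN^{d-1/2}).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:poinc}, $\cE$ is the graph of a linear map $\R^\Lambda\to\R^{\partial\Lambda}$ of norm at most $CN^2$. Its rank is at most $m$, so the area element of the graph is at most $(CN^2)^m$. The density of $(a_x,\eta_x)_{x\in\Lambda}$ with respect to the i.i.d.\ law is therefore at most
\[
Z^{-1}(CN^2)^m\|\rho\|_\infty^m\le\exp(CN^{d-1}\log N).
\]
Under the i.i.d.\ law, Hoeffding's inequality bounds the probability by $2\exp(-cN^{d-1/2})$.
\end{proof}

\subsection{Stability under (M) and (F)}
We use the following form of \citet[Theorem~5.1]{BL}. If a centred Gaussian measure is multiplied by an even log-concave function and normalised, then the absolute moments of order $p\ge1$ of linear forms do not increase.

\begin{lemma}\label{lem:M}
Assume \textup{(M)} and let $p\ge2$.
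\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Each $a_x$ is stochastically dominated by $\pi$, and $\int a^p\,\pi(\mathrm da)\le C_p\int|t|^p\rho$.
\item There is $\gamma>0$ such that $\prob(a_x\le t)\le Ct^\gamma$ for all $x$ and $t>0$.
\item For every $g\in\R^{\Lb}$,
\[
\E\big[|\la\eta,g\ra|^p\,\big|\,a\big]\le C_p\Big(\sum_x(1+a_x^2)g_x^2\Big)^{p/2}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By (S), the image of $\prod_{y\ne x}\rho(\eta_y)\De\eta$ under $\eta\mapsto\eta_x$ has a bell-shaped density $q$. The density of $a_x$ with respect to $\pi$ is $Z^{-1}\int q\rho_a$. It is non-increasing in $a$, which gives the domination. For $0<t<a$ we have
\[
\e^{-W(a)}\le\e^{-W(t)}\le(a/t)^{1/2}\e^{-W(a)}.
\]
Hence $z(a)\le4a\e^{-W(a)}$ and $\int|t|^p\rho_a\ge a^p/(2p+2)$. Now integrate with respect to $\pi$.

(ii) Given $\eta$, the label $a_x$ has law $\nu$ conditioned on $(|\eta_x|,\infty)$. So $\prob(a_x\le t)\le\nu((0,t])/\nu((0,\infty))$, and the H\"older continuity of $\rho$ at the origin gives the claim.

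(iii) Put $\kappa_a=c_0/(1+a^2)$. The function $\e^{\kappa_at^2}\rho_a(t)$ is bell-shaped. Given $a$, the law of $\eta$ is therefore a mixture of normalised restrictions, to symmetric convex sets, of the Gaussian measure on $\cE$ with density proportional to $\exp(-\sum_x\kappa_{a_x}\eta_x^2)$. Under this Gaussian measure $\la\eta,g\ra$ has variance at most $\sum_xg_x^2/(2\kappa_{a_x})$. The Brascamp--Lieb inequality concludes the proof.
\end{proof}

\begin{lemma}\label{lem:var}
Under \textup{(M)} or \textup{(F)} one has $\E\la\eta,g\ra^2\le C|g|^2$ for all $g\in\R^{\Lb}$.
\end{lemma}
\begin{proof}
Under (M) this follows from Lemma~\ref{lem:M}. Under (F) we use a duality argument in the spirit of \citet{FP}. The function
\[
y\mapsto\int_{\cE+y}\e^{\ii\la\eta,g\ra}\prod_x\rho(\eta_x)\De\eta,\qquad y\in\cH,
\]
is continuous, bounded and integrable. Its Fourier transform $h\mapsto\prod_x\widehat\rho(h_x+g_x)$ is positive, so it is integrable and Fourier inversion applies. We get
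\[
\E\e^{\ii\la\eta,g\ra}=\int_\cH\prod_x\widehat\rho(h_x+g_x)\De h\Big/\int_\cH\prod_x\widehat\rho(h_x)\De h .
\]
The numerator is even in $g$. Average it over $\pm g$, and use the inequality of arithmetic and geometric means together with $\widehat\rho(s+t)\widehat\rho(s-t)\ge\e^{-At^2}\widehat\rho(s)^2$. This gives $\E\e^{\ii\la\eta,g\ra}\ge\e^{-A|g|^2/2}$. Replace $g$ by $tg$ and let $t\to0$.
\end{proof}

\subsection{Stability under (B)}
Throughout this subsection we assume (B). For all $n$ and all probability measures $\mu$ on $\R^n$, the squared quadratic Wasserstein distance between $\mu$ and $\rho^{\otimes n}$ is at most $C\,\mathrm{Ent}(\mu\,|\,\rho^{\otimes n})$, where $\mathrm{Ent}$ is the relative entropy. The constant depends only on the convexity constant and the bound in the decomposition of $V$. This follows from the logarithmic Sobolev inequality of \citet{HS} and the theorem of \citet{OV}.

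\begin{lemma}\label{lem:coupling}
There is a coupling with $\E|\eta-\zeta|^2\le Cm$. Consequently, for every $g\in\R^{\Lb}$ and every Lipschitz $F$ with $\int F\rho=0$,
\begin{equation}\label{eq:coupling}
\E\la\eta,g\ra^2\le Cm|g|^2,\qquad\E|Q(gF(\eta))|^2\le Cm\,\|F'\|_\infty^2\|g\|_\infty^2 .
\end{equation}
\end{lemma}
\begin{proof}
Let $Y$ be an independent standard Gaussian vector in $\cH$. By Lemma~\ref{lem:Z} and Taylor's formula, the relative entropy of the law of $\eta+Y$ with respect to that of $\zeta$ is
\[
-\log Z+\E[\mathcal V(\eta+Y)-\mathcal V(\eta)]-\mathsf h(Y)\le Cm .
\]
The transport inequality and $\E|Y|^2=m$ give the coupling. Both bounds in \eqref{eq:coupling} hold for $\zeta$, by independence and $\operatorname{tr}Q=m$. The coupling transfers them to $\eta$.
\end{proof}

For a vector field $X:\cE\to\cE$ put $\delta(X):=\la V'(\eta),X\ra-\dv X$. Suppose that $X$ is bounded with two bounded derivatives, and that $F$ is bounded and Lipschitz. Integration by parts gives
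\begin{equation}\label{eq:ibp}
\E[F\delta(X)]=\E\la X,\nabla F\ra,\qquad\E\,\delta(X)^2=\E\la X,V''(\eta)X\ra+\E\operatorname{tr}\big((\nabla X)^2\big).
\end{equation}
Let $g\in\cE$, $\theta:=\tau-\sigma^2$ and $X^g:=P(g\tau(\eta))=g\tau(\eta)-Q(g\theta(\eta))$. Since $\dv X^g=\sum_xP_{xx}g_x\tau'(\eta_x)$, the first identity in \eqref{eq:stein} yields
\begin{equation}\label{eq:defect}
\begin{aligned}
\la\eta,g\ra&=\delta(X^g)+R(g),\\
R(g)&:=\la QV'(\eta),Q(g\theta(\eta))\ra-\sum_xQ_{xx}g_x\tau'(\eta_x).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:first}
If $\partial D$ is smooth, then for all $f\in C^\infty(\R^d)$
\[
N^{1-d/2}\,\E|(\Psi_N,f)|\le C\|u_f\|_{C^2(\overline D)}+CN^{-1/2}\|f\|_{C^2(\overline D)}\le C\|f\|_{C^2(\overline D)} .
\]
\end{lemma}
\begin{proof}
For $g\in\cE$ we have $\E\,\delta(X^g)^2\le C|g|^2$ by \eqref{eq:ibp}, and $\E|R(g)|\le Cm\|g\|_\infty$ by \eqref{eq:coupling}. Write $(\Psi_N,f)=\la\eta,g\ra+\la\eta,r\ra$ as in Lemma~\ref{lem:fd2} below. Then
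\[
\E|(\Psi_N,f)|\le C\big(|g|+m\|g\|_\infty+\sqrt m\,|r|\big)\le CN^{d/2-1}\big(N^{d/2}\|g\|_\infty+N^{1/2}|r|\big).
\]
The claim follows from Lemma~\ref{lem:fd2} and \eqref{eq:ADN}.
\end{proof}

\section{Integration by parts in the bulk}\label{sec:bulk}
\subsection{An averaging kernel}
We need a smooth kernel that reproduces discrete harmonic functions exactly. We obtain it from polynomials in $\Delta$, as in the finite range decomposition of \citet{Bau}.

\begin{lemma}\label{lem:K}
For every integer $L\ge1$ there is an even function $K:\Z^d\to\R$ such that $\delta_0-K=\Delta w$, where $K$ and $w$ are supported in the ball of radius $2dL$, and
\[
|\widehat K(\xi)|\le C(1+L|\xi|)^{-4d}\ \text{ on }[-\pi,\pi]^d,\qquad\|K\|_\infty\le CL^{-d}.
\]
\end{lemma}
\begin{proof}
The Fej\'er kernel $(\sin(Lt)/(L\sin t))^2$ is a polynomial $p$ of degree $L-1$ in $\sin^2t$. It satisfies $p(0)=1$ and $0\le p(s)\le\min\{1,(L^2s)^{-1}\}$ on $[0,1]$. Take $K=p(-\Delta/4d)^{2d}\delta_0$. The symbol of $-\Delta/4d$ lies between $c|\xi|^2$ and $1$, which gives the bound on $\widehat K$. The bound on $K$ follows by Fourier inversion. Finally, the polynomial $1-p^{2d}$ vanishes at zero, which provides $w$.
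\end{proof}

In particular,
\begin{equation}\label{eq:mvp}
k-K*k\in\cE\quad\text{if the support of $k$ is at distance more than $2dL$ from $\Lambda^c$.}
\end{equation}

\subsection{The approximate identity}
Let $\Delta_Nv(x):=N^2\sum_{y\sim0}(v(x+y/N)-v(x))$.

\begin{proposition}\label{prop:bulk}
Assume the hypotheses of Theorem~\ref{thm:main} or of Theorem~\ref{thm:two}. Let $v\in C_c^\infty(D)$ and $g_x:=N^{-d/2}\Delta_Nv(x/N)$. Let $g'\in\R^{\Lb}$ be deterministic with $\|g'\|_\infty=O(N^{-d/2})$. Then
\begin{equation}\label{eq:bulk}
\E\big[\la\eta,g\ra\e^{\ii\la\eta,g'\ra}\big]=\ii\sigma^2\la g,g'\ra\,\E\e^{\ii\la\eta,g'\ra}+o(1).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: preliminaries.} Under (M) fix a small $\varepsilon>0$ and let $b_x=\mathbf 1_{\{\varepsilon\le a_x\le1/\varepsilon\}}$. Under (B), which includes (F), let $b_x=1$. Put $T_x=b_x\tau_{a_x}(\eta_x)$. Both $T_x$ and its derivative in $\eta_x$ are uniformly bounded. Let $\bar T>0$ be the mean of $T_x$ under the i.i.d.\ law. Set $\Theta_x=T_x-\bar T$ on $\Lambda$ and $\Theta_x=0$ elsewhere. By \eqref{eq:stein}, $\bar T=\sigma^2$ under (B), and $\bar T\to\sigma^2$ as $\varepsilon\to0$ under (M).

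By Lemma~\ref{lem:M}(ii) there is $M$ such that the event $\mathcal A=\{\min_xa_x\ge N^{-M}\}$ satisfies $\prob(\mathcal A^c)\le N^{-2d}$. Under (B) this is trivial. Fix an integer $J>4(M+d)$. Let $K$ be the kernel of Lemma~\ref{lem:K} with $L=\lfloor\lambda N\rfloor$. We choose $\lambda>0$ so small that \eqref{eq:mvp} applies to each of the $2J+2$ successive convolutions in Step 2. Note that $\|K\|_\infty\le CN^{-d}$ and $\sum_x|K(x)|\le C$. Until Step 5, constants may depend on $\varepsilon$, $J$ and $\lambda$.

We claim that
\begin{equation}\label{eq:hyp}
\E|\eta|^2\le CN^d,\qquad\sup_y\E|K*(b\eta)(y)|\le CN^{-d/2}.
\end{equation}
Under (M) or (F) this follows from Lemmas~\ref{lem:M} and~\ref{lem:var}. In the setting of Theorem~\ref{thm:two}, the first bound follows from Lemma~\ref{lem:coupling}. For the second, Lemma~\ref{lem:first} with $f(x)=\e^{\ii N\xi\cdot x}$ gives
\[
\E|\widehat\eta(\xi)|\le|\xi|^2\,\E|\widehat\vr(\xi)|\le CN(1+N|\xi|)^4 .
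\]
Hence $\E|K*\eta(y)|\le CN\int_{\R^2}(1+N|\xi|)^{-4}\De\xi\le C/N$.

\emph{Step 2: the vector field.} Define recursively
\[
k_0=g,\qquad l_j=K*(\Theta k_j),\qquad k_{j+1}=-\bar T^{-1}K*l_j\qquad(0\le j\le J),
\]
and put
\[
k=\sum_{j=0}^Jk_j,\qquad X=Tk+\bar Tk_{J+1}.
\]
A telescoping sum shows that
\[
X=\bar Tg+\sum_{j=0}^J\big(\Theta k_j-K*K*(\Theta k_j)\big).
\]
Since $g\in\cE$, \eqref{eq:mvp} implies that $X$ takes values in $\cE$. This holds whether or not $\eta\in\cE$. The divergence of $X$ on $\cE$ therefore equals $\sum_x\partial_xX_x$, where $\partial_x=\partial/\partial\eta_x$ at fixed labels.

Differentiating the recursion gives
\[
-\bar T\,\partial_xk_{j+1}=(K*K)(\cdot-x)\,k_j(x)\,\partial_x\Theta_x+K*K*(\Theta\,\partial_xk_j).
\]
By induction we obtain the deterministic bounds
\begin{equation}\label{eq:det}
\|k_j\|_\infty\le CN^{-d/2},\qquad\|\partial_xk_j\|_\infty\le CN^{-3d/2}.
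\end{equation}

\emph{Step 3: the corrections are small.} Let $S$ be the largest absolute value among the sums
\[
N^{d/2}\sum_xK(y-x)g_x\Theta_x,\qquad N^d\sum_xK(y-x)K(x-z)\Theta_x,\qquad\sum_xg_xg'_x\Theta_x,
\]
with $y,z\in\Lambda$. All weights are $O(N^{-d})$. By Lemma~\ref{lem:LLN} and a union bound, $\prob(S>N^{-1/4})$ decays faster than any power of $N$.

We have $\|l_0\|_\infty\le N^{-d/2}S$. Moreover $l_{j+1}=-\bar T^{-1}K*(\Theta\,(K*l_j))$, so $\|l_{j+1}\|_\infty\le CS\|l_j\|_\infty$. Let $\chi=\min\{1,(2-N^{1/4}S)_+\}$. Wherever $\chi\ne0$,
\begin{equation}\label{eq:small}
\|l_j\|_\infty+\|k_{j+1}\|_\infty\le CN^{-d/2-(j+1)/4}\qquad(0\le j\le J).
\end{equation}
At fixed labels $|\nabla\chi|\le C$, and $\nabla\chi=0$ almost everywhere on $\{S\le N^{-1/4}\}$.

\emph{Step 4: integration by parts.} Given $a$, the field $\eta$ has density proportional to $\exp(-\sum_xW(\eta_x))$ on $\{\eta\in\cE:|\eta_x|<a_x\text{ for all }x\}$. With $F=\chi\e^{\ii\la\eta,g'\ra}$, the divergence theorem gives
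\begin{equation}\label{eq:div}
\E[\la X,\nabla F\ra\,|\,a]=\E\big[F\,(\la W'(\eta),X\ra-\dv X)\,\big|\,a\big]+\mathfrak b(a),
\end{equation}
where $\mathfrak b(a)$ is the flux through the facets. Under (B) there are no facets.

Under (M), on a facet $\{\eta_x=\pm a_x\}$ we have $T_x=0$. The normal component of $X$ there is $\pm\bar Tk_{J+1}(x)/|P\delta_x|$. The weighted area of the facet divided by $|P\delta_x|$ is the limit at $\pm a_x$ of the conditional density of $\eta_x$. That density is bell-shaped by (S), so the limit is at most $1/(2a_x)$. By \eqref{eq:small}, on $\mathcal A$ we get
\[
|\mathfrak b(a)|\le CN^{-J/4}\sum_xa_x^{-1}\le CN^{M+d-J/4}=o(1).
\]

Next, \eqref{eq:stein} and \eqref{eq:det} give
\[
\la W'(\eta),X\ra-\dv X=\la b\eta,g\ra-\bar T^{-1}\sum_{j=0}^{J-1}\la K*(b\eta),l_j\ra+\bar T\la W'(\eta),k_{J+1}\ra+O(N^{-d/2}).
\]
After multiplication by $\chi$, the second and third terms tend to zero in $L^1$. This follows from \eqref{eq:hyp}, \eqref{eq:small} and $|W'(t)|\le C(1+|t|)$.

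On the left of \eqref{eq:div}, the term containing $\nabla\chi$ tends to zero in $L^1$ because $|X|\le C$. Where $\chi\neq0$, the definition of $S$ and \eqref{eq:small} give $\la X,g'\ra=\bar T\la g,g'\ra+O(N^{-1/4})$.

Multiply \eqref{eq:div} by $\mathbf 1_{\mathcal A}$ and take expectations. The factor $\mathbf 1_{\mathcal A}\chi$ can then be removed by the Cauchy--Schwarz inequality and the first bound in \eqref{eq:hyp}. We obtain
\[
\E\big[\la b\eta,g\ra\e^{\ii\la\eta,g'\ra}\big]=\ii\bar T\la g,g'\ra\,\E\e^{\ii\la\eta,g'\ra}+o(1).
\]
Under (B) this is \eqref{eq:bulk}.

\emph{Step 5: removing the truncation.} Under (M), Lemma~\ref{lem:M} gives
\[
\E\la(1-b)\eta,g\ra^2\le C|g|^2\Big(\varepsilon^\gamma+\int_{a>1/\varepsilon}a^2\,\pi(\mathrm da)\Big),
\]
with $C$ independent of $\varepsilon$. Let $N\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}
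\subsection{The characteristic functional}
Under the hypotheses of Proposition~\ref{prop:bulk} we have
\begin{equation}\label{eq:L1}
\E|(\Psi_N,f)|\le C\|f\|_{C^2(\overline D)},
\end{equation}
either by Lemmas~\ref{lem:var} and~\ref{lem:fd1}(i) or by Lemma~\ref{lem:first}. We claim that for $f\in C^\infty(\R^d)$ and $v\in C_c^\infty(D)$,
\begin{equation}\label{eq:char}
\E\e^{\ii(\Psi_N,f+\Delta_c^2v)}=\exp\Big(-\sigma^2\int fv-\frac{\sigma^2}2\|\Delta_cv\|_{L^2}^2\Big)\E\e^{\ii(\Psi_N,f)}+o(1).
\end{equation}

Let $g$ be as in Proposition~\ref{prop:bulk}. Let $g'$ vanish off $\Lambda$ and solve $\Delta g'=N^{-(d+4)/2}f(\cdot/N)$ in $\Lambda$. The maximum principle gives $\|g'\|_\infty\le CN^{-d/2}$. Summation by parts gives
\[
\la\eta,g'\ra=(\Psi_N,f),\qquad\la\eta,g\ra=(\Psi_N,\Delta_N^2v),\qquad\la g,g'\ra\to\int fv .
\]
Also $|g|^2\to\|\Delta_cv\|_{L^2}^2$. By \eqref{eq:bulk}, the function $\phi_N(t)=\E\e^{\ii\la\eta,g'+tg\ra}$ satisfies
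\[
\phi_N'(t)+\sigma^2\la g,g'+tg\ra\phi_N(t)\to0\qquad(0\le t\le1).
\]
The left side is uniformly bounded by \eqref{eq:L1}, so we may integrate this linear equation over $[0,1]$. Since $\Delta_N^2v\to\Delta_c^2v$ in $C^2$, another use of \eqref{eq:L1} gives \eqref{eq:char}.

\subsection{Proof of Theorem~\ref{thm:main}}
Lemmas~\ref{lem:var} and~\ref{lem:fd1}(i) give $\E|(\Psi_N,\e^{\ii\xi\cdot x})|^2\le C$ for all $\xi\in\R^d$. Hence $\E\|\Psi_N\|^2_{H^{-s}}$ is bounded for every $s>d/2$. All the $\Psi_N$ are supported in $\overline D$, so tightness follows from Rellich's theorem.

By \eqref{eq:char} with $f=0$, the variable $(\Psi_N,\Delta_c^2v)$ converges in law to $\mathcal N(0,\sigma^2\|\Delta_cv\|^2_{L^2})$ for each $v\in C_c^\infty(D)$. For a general smooth $f$, the same two lemmas give
\[
\limsup_{N\to\infty}\E(\Psi_N,f-\Delta_c^2v)^2\le C\|\Delta_c(u_f-v)\|^2_{L^2}.
\]
Letting $v\to u_f$ in $H_0^2(D)$, we find that $(\Psi_N,f)$ converges in law to $\mathcal N(0,\sigma^2\|\Delta_cu_f\|_{L^2}^2)$. This identifies the limit.

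For the second statement choose $\alpha$ with $d/p<\alpha<2-d/2$. Lemma~\ref{lem:M} and Minkowski's inequality give $\E|\la\eta,g\ra|^p\le C|g|^p$. By Lemma~\ref{lem:fd1}(ii),
\[
\E|\psi_N(x)-\psi_N(y)|^p\le C|x-y|^{\alpha p}
\]
for $x,y\in N^{-1}\Z^d$, and by interpolation for all $x,y\in\R^d$. The functions $\psi_N$ vanish outside a fixed ball, so Kolmogorov's criterion gives tightness in the uniform norm. Finally $\int\psi_Nf=(\Psi_N,f_N)$ with $f_N\to f$ uniformly, so the limit is again $\sigma\Psi_D$.\qed

\subsection{Proof of Theorem~\ref{thm:two}}
Expand $\Psi_N$ in a Fourier series on a large torus containing $\overline D$. By \eqref{eq:L1}, the coefficient at frequency $\xi$ has first moment $O(1+|\xi|^2)$. Thus $\E\|\Psi_N\|_{H^{-s}}$ is bounded for every $s>4$, which gives tightness.

Let $\Phi$ be a limit point. By \eqref{eq:char} with $f=0$, the variables $\mathcal W(v):=\sigma^{-1}(\Phi,\Delta_c^2v)$, $v\in C_c^\infty(D)$, form a centred Gaussian family with variances $\|\Delta_cv\|_{L^2}^2$. Extend $\mathcal W$ to $H_0^2(D)$ by continuity in $L^2(\prob)$. Then $(\Psi_D,f):=\mathcal W(u_f)$ defines a continuum membrane model, and we set $B:=\Phi-\sigma\Psi_D$.

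By \eqref{eq:char} and continuity, for all $v\in H_0^2(D)$,
\[
\E\e^{\ii(\Phi,f)+\ii\sigma\mathcal W(v)}=\exp\Big(-\sigma^2\int\Delta_cu_f\,\Delta_cv-\frac{\sigma^2}2\|\Delta_cv\|^2_{L^2}\Big)\E\e^{\ii(\Phi,f)}.
\]
Replacing $v$ by $v-u_f$ gives
\[
\E\e^{\ii(B,f)+\ii\sigma\mathcal W(v)}=\e^{-\sigma^2\|\Delta_cv\|^2_{L^2}/2}\cdot\e^{\sigma^2\|\Delta_cu_f\|^2_{L^2}/2}\,\E\e^{\ii(\Phi,f)}.
\]
The right side factorises, so $B$ is independent of $\mathcal W$ and hence of $\Psi_D$.

Let $u$ be as in \eqref{eq:B}. Cutting it off near $\partial D$ gives $v_n\in C_c^\infty(D)$ with $v_n\to u$ in $C^2(\overline D)$. By the first inequality of Lemma~\ref{lem:first} and Fatou's lemma,
\[
\E|(\Phi,\Delta_c^2(u-v_n))|\le C\|u-v_n\|_{C^2(\overline D)}\to0 .
\]
Hence $(\Phi,\Delta_c^2u)=\sigma\mathcal W(u)$, which is \eqref{eq:B}.\qed

\subsection{Proof of Theorem~\ref{thm:skew}}
(i) Since $\inf V''>0$, we have $\mathbf{Var}(F)\le C\,\E|\nabla F|^2$ for functions $F$ of $\eta$ \citep[Theorem~4.1]{BL}. In particular the conclusion of Lemma~\ref{lem:var} holds for $\eta-\E\eta$. Let $g,g'$ be as in Proposition~\ref{prop:bulk}. The remainder in \eqref{eq:defect} satisfies
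\[
\partial_xR(g)=V''(\eta_x)\,(Q(g\theta(\eta)))_x+g_x\tau'(\eta_x)\,(QV'(\eta))_x-Q_{xx}g_x\tau''(\eta_x).
\]
By \eqref{eq:coupling}, $\mathbf{Var}(R(g))\le Cm\|g\|^2_\infty=O(1/N)$. Therefore $\la\eta-\E\eta,g\ra-\delta(X^g)\to0$ in $L^2$. Moreover
\[
\la X^g,g'\ra-\sigma^2\la g,g'\ra=\la g\theta(\eta),g'\ra-\la Q(g\theta(\eta)),g'\ra\to0\quad\text{in }L^1,
\]
by Lemma~\ref{lem:LLN} and \eqref{eq:coupling}. The first identity in \eqref{eq:ibp} now gives \eqref{eq:bulk} with $\eta-\E\eta$ in place of $\eta$. The variance bound and \eqref{eq:bulk} were the only probabilistic inputs in the proof of the first part of Theorem~\ref{thm:main}. That proof therefore applies to the centred field.

(ii) \emph{The potential.} For small $\varepsilon>0$ let $\tau(t)=1+\varepsilon\tanh t$, and define $V$ by $V'=(t+\tau')/\tau$ and normalisation. Then $(\tau\rho)'=-t\rho$, so $\rho$ is centred and $\tau$ is its Stein kernel. One checks that $\|V''-1\|_\infty\le C\varepsilon$. Thus $V$ is as in (i), and the constants in Lemma~\ref{lem:coupling} do not depend on $\varepsilon$.

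Since $Q\eta=0$, we have $QV'(\eta)=Q(V'(\eta)-\eta)$. The functions $V'(t)-t$ and $\theta(t)$ are centred and $C\varepsilon$-Lipschitz. Taking expectations in \eqref{eq:defect} and using \eqref{eq:coupling}, we get for $g\in\cE$
\begin{equation}\label{eq:mean}
\E\la\eta,g\ra\le C\varepsilon^2m\|g\|_\infty-\varepsilon\sum_xQ_{xx}g_x\,\E[\cosh^{-2}\eta_x].
\end{equation}

\emph{The test function.} Let $\omega\ge0$ be smooth with $\omega(0)>0$, and compactly supported in an open ball around the origin in which $D$ coincides with $\{x_d>0\}$. Put
\[
u=\tfrac12\omega\,x_d^2,\qquad u^N=\tfrac12\omega\,x_d(x_d+1/N),\qquad g_x=N^{-d/2}\Delta_Nu^N(x/N)\quad(x\in\Lb).
\]
The function $u^N(\cdot/N)$ vanishes at all sites of $\Lambda^c$ within distance two of $\Lambda$, so $g\in\cE$. Taylor's formula gives $N^{d/2}g_x=\Delta_cu(x/N)+O(1/N)$. On $\partial D$ we have $\Delta_cu=\omega\ge0$.

If $x/N$ lies in a fixed compact subset of $D$, then \eqref{eq:mvp} gives
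\[
Q_{xx}=|Q\delta_x|^2=|QK(\cdot-x)|^2\le CN^{-d}.
\]
Together with $\operatorname{tr}Q=m$ and the continuity of $\Delta_cu$, this shows that $\sum_xQ_{xx}(g_x)_-=o(N^{d/2-1})$.

Let $\Gamma$ be the set of sites $z$ with $z_d=0$ and $|z|\le\lambda N$, for a small fixed $\lambda>0$. Then $\Gamma\subset\partial\Lambda$, $|\Gamma|\ge cN^{d-1}$, and $g_z\ge cN^{-d/2}$ on $\Gamma$. Let $h\in\ell^2(\Z^d)$ have Fourier transform
\[
(1-\cos\xi_1)\Big/\sum_{j=1}^d(1-\cos\xi_j).
\]
Then $|h|\le1$, $h(0)=1/d$, and $\Delta h$ is supported on $\{0,\pm e_1\}$. For $z\in\Gamma$ the restriction of $h(\cdot-z)$ to $\Lb$ thus belongs to $\cH$, and so $Q_{zz}\ge d^{-2}$. Lemma~\ref{lem:coupling} gives $\sum_{z\in\Gamma}\E\eta_z^2\le C|\Gamma|$. By Chebyshev's inequality, $\sum_{z\in\Gamma}\E[\cosh^{-2}\eta_z]\ge c|\Gamma|$. Inserting these bounds in \eqref{eq:mean} yields
\[
\limsup_{N\to\infty}N^{1-d/2}\,\E\la\eta,g\ra\le C\varepsilon^2-c\varepsilon .
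\]
We fix $\varepsilon$ so that the right side is negative.

Let $f_0=\Delta_c^2u$. We have $\la\eta,g\ra=(\Psi_N,\Delta_N^2u^N)$ and $\Delta_N^2u^N=f_0+O(1/N)$. Lemma~\ref{lem:fd1}(i) and \eqref{eq:coupling} give
\[
\E|(\Psi_N,f_0)-\la\eta,g\ra|\le C\sqrt m/N=o(N^{d/2-1}).
\]
So the claimed lower bound holds for $f_0$. By Lemma~\ref{lem:first} and \eqref{eq:ADN}, it also holds for any $f\in C_c^\infty(D)$ that is close enough to $f_0$ in $L^{2d}(D)$. The last assertions follow by comparison with (i).\qed

\section{Error estimates for the discrete plate equation}\label{sec:fd}
This section is deterministic and does not use the preceding results. We regard $(\Psi_N,f)$ as a linear form in $\eta\in\cE$.

\begin{lemma}\label{lem:fd1}
Let $D$ be a bounded Lipschitz domain.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item For $f\in C(\overline D)$ one has $(\Psi_N,f)=\la\eta,g^f\ra$ with
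\[
|g^f|\le C\sup_D|f|,\qquad\limsup_{N\to\infty}|g^f|\le\|\Delta_cu_f\|_{L^2}.
\]
\item If $d\in\{2,3\}$ and $0<\alpha<2-d/2$, then $|\vr_x-\vr_y|\le CN^{2-d/2-\alpha}|x-y|^\alpha|\eta|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $u_N:N^{-1}\Z^d\to\R$ vanish off $\Lambda/N$ and solve $\Delta_N^2u_N=f$ on $\Lambda/N$. Take $g^f_x=N^{-d/2}\Delta_Nu_N(x/N)$. Summation by parts gives the representation, as well as
\[
|g^f|^2=N^{-d}\sum_{x\in\Lambda/N}f(x)u_N(x).
\]
By \eqref{eq:poinc}, $N^{-d}\sum_xu_N(x)^2\le C|g^f|^2$. The first bound follows from the Cauchy--Schwarz inequality.

Extend $u_N$ to a piecewise constant function on $\R^d$. Along a subsequence that realises the upper limit, we may assume that $u_N\rightharpoonup\bar u$ and $\Delta_Nu_N\rightharpoonup\Delta_c\bar u$ weakly in $L^2(\R^d)$. Then $\bar u\in H^2(\R^d)$ vanishes outside $\overline D$. Since $D$ is Lipschitz, $\bar u\in H_0^2(D)$. By weak lower semicontinuity,
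\[
\lim|g^f|^2=\lim\Big(2N^{-d}\sum fu_N-|g^f|^2\Big)\le2\int f\bar u-\|\Delta_c\bar u\|_{L^2}^2\le\|\Delta_cu_f\|_{L^2}^2 .
\]

(ii) By \eqref{eq:poinc} and Parseval's identity, $\int_{[-\pi,\pi]^d}(|\xi|^4+N^{-4})|\widehat\vr|^2\De\xi\le C|\eta|^2$. Fourier inversion and the Cauchy--Schwarz inequality give
\[
|\vr_x-\vr_y|^2\le C|\eta|^2|x-y|^{2\alpha}\int_{\R^d}\frac{|\xi|^{2\alpha}\De\xi}{|\xi|^4+N^{-4}}=C|\eta|^2|x-y|^{2\alpha}N^{4-d-2\alpha}.\qedhere
\]
\end{proof}

Now let $\partial D$ and $f$ be smooth. The Schauder and $L^p$ estimates of \citet{ADN}, together with Sobolev's embedding, give $u_f\in C^\infty(\overline D)$ and
\begin{equation}\label{eq:ADN}
\|u_f\|_{C^5(\overline D)}\le C\|f\|_{C^2(\overline D)},\qquad\|u_f\|_{C^2(\overline D)}\le C\|f\|_{L^{2d}(D)}.
\end{equation}
The next lemma is the form we need of the error estimate of \citet{Thomee} and \citet[Section~5]{CDH18}. As there, the sites next to the boundary are treated separately and determine the rate.

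\begin{lemma}\label{lem:fd2}
One can write $(\Psi_N,f)=\la\eta,g\ra+\la\eta,r\ra$ with $g\in\cE$ and
\[
N^{d/2}\|g\|_\infty+N^{1/2}|r|\le C\|u_f\|_{C^2(\overline D)}+CN^{-1/2}\|f\|_{C^2(\overline D)}.
\]
\end{lemma}
\begin{proof}
Put $M_2=\|u_f\|_{C^2(\overline D)}$. Extend $u_f$ to a function $u$ on $\R^d$ with $M_5:=\|u\|_{C^5(\R^d)}\le C\|f\|_{C^2(\overline D)}$. For $x\in\Lb$ let
\[
g_x=N^{-d/2}\Delta_N(u\mathbf 1_D)(x/N),\qquad\tilde g_x=N^{-d/2}\Delta_cu(x/N).
\]
Then $g\in\cE$.

If $x$ and all its neighbours lie in $\Lambda$, Taylor's formula gives $N^{d/2}|g_x-\tilde g_x|\le CM_5/N$. There are $O(N^{d-1})$ other sites in $\Lb$. At such a site, $g_x$ involves only values of $u$ at points of $D$ within distance $2/N$ of $\partial D$. These values are $O(M_2N^{-2})$, because $u$ and $\nabla u$ vanish on $\partial D$. Altogether,
\[
N^{d/2}(\|g\|_\infty+\|\tilde g\|_\infty)\le CM_2+CM_5/N,\qquad|g-\tilde g|\le CM_2N^{-1/2}+CM_5/N .
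\]

Summation by parts gives $\la\eta,\tilde g\ra=(\Psi_N,\Delta_N\Delta_cu)$, and $|f-\Delta_N\Delta_cu|\le CM_5/N$ on $D$. By Lemma~\ref{lem:fd1}(i), $(\Psi_N,f)-\la\eta,\tilde g\ra=\la\eta,r'\ra$ with $|r'|\le CM_5/N$. Take $r=\tilde g-g+r'$.
\end{proof}

\end{document}
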